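\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{them}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{ex}[prop]{Example}
\newtheorem{rmk}[prop]{Remark}
\newcommand{\qq}{\mathbb Q}
\newcommand{\rr}{\mathbb R}
\newcommand{\aaa}{\mathbb A}
\newcommand{\pp}{\mathbb P}
\newcommand{\gm}{\mathbb G_m}
\newcommand{\oO}{\mathcal O}
\newcommand{\bB}{\mathcal B}
\newcommand{\sst}{^{\rm ss}}
\newcommand{\git}{/\!\!/}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\dv}{div}
\title{Virtual Fundamental Classes on Good Moduli Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
We extend the virtual fundamental class of Behrend and Fantechi from separated Deligne--Mumford stacks to the good moduli spaces of Artin stacks. The extension depends on a combinatorial datum, and we show that this datum cannot be dispensed with.
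\end{abstract}
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

A perfect obstruction theory of rank $n$ on a separated Deligne--Mumford stack $X$ determines a virtual fundamental class in the rational Chow group $A_n(X)$. This is the main result of Behrend and Fantechi \cite{BF}. Since $A_n(X)$ is also the Chow group of the coarse moduli space, the class yields numerical invariants as soon as that space is proper.

In many moduli problems some objects have automorphism groups of positive dimension. This happens for semistable sheaves on a surface, one of the two principal examples named in \cite{BF}. Then $X$ is an Artin stack, and the coarse space is replaced by a good moduli space $\pi:X\to M$ \cite{Al}. A virtual class on $X$ still exists \cite{AP,Kh}. But $\pi$ is not proper, so there is no evident way to carry the class to $M$ or to take its degree.

We construct, in characteristic zero, a virtual fundamental class in $A_n(M)$ for every perfect obstruction theory on $X$ (Theorem~\ref{vfc}). We assume neither that $X$ is a global quotient nor that it has a derived enhancement. The class depends on an \emph{angle function}, which measures cones in the character spaces of the tori contained in the stabilizers of $X$. Every quotient stack has an angle function, and so does every stack with a rational quadratic norm on cocharacters. A Deligne--Mumford stack has exactly one, and we then recover the class of \cite{BF}. The new class is deformation invariant, satisfies a product formula, and is given by a top Chern class when $X$ is a zero locus.

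What we really construct is a direct image $\pi_*:A_*(X)\to A_*(M)$, defined on all classes. There are two steps. If the identity components of the stabilizers are tori, the points with finite stabilizer form a non-separated Deligne--Mumford stack. We weight its points by angles, in such a way that it behaves as if it were proper over $M$. The general case is then reduced to this one without any further choice. The reduction rests on the vanishing of the top Chern class of a bundle of semisimple Lie algebras.

One would prefer a class that needs no extra datum. No such class can be both deformation invariant and additive over irreducible components (Proposition~\ref{nogo}), and there are stacks with projective good moduli space for which no direct image exists at all (Proposition~\ref{nodeg}). In fact the datum is exactly the right one: systems of direct images satisfying four axioms correspond bijectively to angle functions (Theorem~\ref{main}).

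Section~1 collects what we need on Chow groups and semistability, and Section~2 introduces angle functions and the axioms. The two steps occupy Sections~3 and~4. Section~5 treats the virtual class and its properties, Section~6 the examples and counterexamples, and Section~7 families.

Two methods have been used before to obtain numbers in the presence of strictly semistable points. The first is Kirwan's partial desingularization \cite{Ki,ER}. It was adapted to sheaves on Calabi--Yau threefolds by Kiem, Li and Savvas \cite{KLS}, and to quasi-smooth derived stacks by Hekking, Rydh and Savvas \cite{HRS}. The latter is the closest general result known to us. It needs no choice, but it requires a derived structure, and it gives the virtual class of a different stack rather than a direct image of the class of $X$.

The second method is to add a framing. It is used by Mochizuki \cite{Mo} and Joyce \cite{J} for moduli of objects in abelian categories; see also \cite{JKKW} for quotients of smooth varieties. Proposition~\ref{frame} shows that framing by flags gives instances of our direct images. Joyce goes on to subtract correction terms, and proves explicit wall-crossing formulas; we do not compare his corrected classes with ours. Direct images of a restricted class of cycles on smooth stacks are studied in \cite{ES}.

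Several ideas used below come from elsewhere. Angle functions are akin to the stability measures by which Bu, Ib\'a\~nez N\'u\~nez and Kinjo \cite{BIK} define motivic invariants. Weighting the points of a non-separated orbifold is familiar from symplectic topology \cite{Mc}. Passing from a reductive group to a torus by means of an Euler class goes back, for global quotients, to \cite{ESt,Ma}. The blow-up in Section~4 is a variant of Kirwan's.

\subsection*{Notations and Conventions}

The ground field $k$ is algebraically closed of characteristic zero. A \emph{stack} is an algebraic stack of finite type over $k$ with affine diagonal. Good moduli spaces, and the spaces by which we base change them, are separated algebraic spaces of finite type. A \emph{projective} morphism is representable and proper, and comes with a relatively ample line bundle. Rational combinations of line bundles are written additively. Chow groups have rational coefficients.

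We write $X^\circ\subset X$ for the open Deligne--Mumford substack of points with finite stabilizer. We write $s(X)$ for the largest dimension of a connected semisimple subgroup of a stabilizer of $X$.

\section{Good Moduli Spaces}

\subsection{Chow Groups}

By $A_d(X)$ we mean the motivic Borel--Moore group $H^{\rm BM}_{2d}(X,\qq(d))$ of \cite{Kh}. These groups have proper representable pushforward, smooth pullback, refined Gysin maps, Chern classes and exterior products, with the compatibilities familiar from \cite{F}.

For a quotient stack the groups $H^{\rm BM}_{2d+i}(X,\qq(d))$ are the equivariant higher Chow groups of \cite{EG}; see \cite{KR}. In particular they vanish for $i<0$. Every stack is stratified by quotient stacks \cite[Proposition 3.5.9]{Kr}, so by the long exact localization sequence this vanishing holds in general.

Let $Z\subset X$ be closed. Let $\tilde X\to X$ be projective and an isomorphism outside $Z$, and let $D$ be the preimage of $Z$. The localization sequences then give exact sequences
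\begin{gather}
A_*(Z)\longrightarrow A_*(X)\longrightarrow A_*(X\setminus Z)\longrightarrow0,\label{exc}\\
A_*(D)\longrightarrow A_*(\tilde X)\oplus A_*(Z)\longrightarrow A_*(X)\longrightarrow0.\label{blow}
\end{gather}

If $X$ is Deligne--Mumford, separated or not, then $A_d(X)$ is the usual rational Chow group \cite{V}. It is the cokernel of
\[\dv:R_d(X)=\bigoplus_{\dim w=d+1}k(w)^*\otimes\qq\longrightarrow Z_d(X)=\bigoplus_{\dim w=d}\qq,\]
where $w$ runs over the points of $X$.

For any morphism $g$ of Deligne--Mumford stacks, define $g_*$ on $Z_d$ and $R_d$ summand by summand. If $k(w)$ is finite over $k(g(w))$, it is $|\Aut g(w)|/|\Aut w|$ times the degree, respectively the norm. Otherwise it is zero. This is functorial and compatible with smooth base change. If $g$ is proper, then $g_*$ commutes with $\dv$ \cite[Section 3]{V}.

\subsection{Charts and Semistable Loci}

Let $\pi:X\to M$ be a good moduli space. The stabilizer $G$ of a closed point $x$ is reductive. By \cite[Theorem 4.12]{AHR} there are an affine $G$-scheme $U$ with a fixed point $u_0$, and an \'etale map $U\git G\to M$, such that
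\[X\times_M(U\git G)\cong[U/G]\]
and $u_0$ maps to $x$. We call this a \emph{chart} at $x$.

We say that $X$ is \emph{of toric type} if $s(X)=0$. By the charts, this means that the identity component of every stabilizer is a torus.

Let $f:Y\to X$ be projective with relatively ample $L$. For instance, $f$ may be the identity and $L$ any line bundle. The \emph{semistable locus} $Y\sst=Y\sst(L)$ consists of the points at which, locally on $M$, some section of a positive power of $L$ does not vanish. It has the good moduli space $\Proj_M\bigoplus_n(\pi f)_*L^n$, which is projective over $M$ \cite[Section 3]{ER}. In a chart this is ordinary geometric invariant theory. In particular, the formation of $Y\sst$ commutes with base change on $M$ and with passage to closed substacks of $Y$.

The following is well known \cite{R,T}.

\begin{lem}\label{vgit}
\begin{enumerate}
\item Let $Q\to Y\to X$ be projective morphisms, with relatively ample bundles $H$ and $L$. For small $\epsilon>0$, the locus $Q\sst(L+\epsilon H)$ is the $H$-semistable locus of $Q\times_YY\sst\to Y\sst$.
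\item Let $L_0,L_1$ be ample on $Q$ over $X$. Then $Q\sst((1-t)L_0+tL_1)$ changes at only finitely many $t\in[0,1]$, all of them rational.
\end{enumerate}
\end{lem}
\begin{proof}
We may work in a chart. If $L_0$ and $L_1$ are semiample over $X$, the ring $\bigoplus_{a,b\ge0}\Gamma(Q,L_0^a\otimes L_1^b)$ is finitely generated. So the degrees $(a,b)$ of the sections not vanishing at a given point generate one of finitely many rational cones. This proves (2).

For (1), add a multiple of $L$ to $H$ to make it ample over $X$, and take $(L_0,L_1)=(L,H)$. A point is semistable for small $\epsilon$ if and only if its cone contains both $(1,0)$ and a vector with $b>0$. The first condition says that it lies over the locus $Y_u$ where some section $u$ of a power of $L$ does not vanish. A section of $H^b$ over $Q\times_YY_u$ extends to $Q$ after multiplication by a power of $u$. So the second condition then says that the point is $H$-semistable over $Y\sst$.
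\end{proof}

\section{Angle Functions}

\subsection{Definition and Existence}

Let $T$ be a torus with character lattice $\hat T$. A \emph{cone} for $T$ is a convex rational polyhedral cone $K\subset\hat T_\rr$ of full dimension. It may contain lines.

\begin{defn}
An \emph{angle function} $\nu$ on a stack $\bB$ assigns a rational number $\nu_b(K)$ to every isomorphism class of representable morphisms $b:BT\to\bB$ and every cone $K$ for $T$. We require the following.
\begin{itemize}
\item[(A1)] $\nu_b(\hat T_\rr)=1$.
\item[(A2)] If a rational hyperplane cuts $K$ into cones $K^+$ and $K^-$, then $\nu_b(K)=\nu_b(K^+)+\nu_b(K^-)$.
\item[(A3)] If $T'\to T$ is injective, $b'$ is the restriction of $b$, and $K$ is the preimage of a cone $K'$ for $T'$, then $\nu_b(K)=\nu_{b'}(K')$.
\item[(A4)] If $S$ is a connected scheme and $b:S\times BT\to\bB$ is representable, then $\nu_{b_s}(K)$ is independent of $s\in S(k)$.
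\end{itemize}
An angle function $\nu$ on $\bB_1\times\bB_2$ is a \emph{product} of $\nu^1$ and $\nu^2$ if always
\[\nu_{b_1\times b_2}(K_1\times K_2)=\nu^1_{b_1}(K_1)\,\nu^2_{b_2}(K_2).\]
\end{defn}

Angle functions pull back along representable morphisms. On a Deligne--Mumford stack only the trivial torus occurs, so there is exactly one.

\begin{ex}[Quotient stacks]\label{bundle}
Let $V$ be a vector bundle of rank $N$ on which every stabilizer of $\bB$ acts with finite kernel. Every quotient stack has such a bundle. The weights $w_1,\dots,w_N$ of $b^*V$ span $\hat T_\rr$. Choose a permutation $\rho$ and $N$ signs uniformly at random. Let $\nu_b(K)$ be the probability that
\[\pm w_{\rho(1)}\pm\epsilon w_{\rho(2)}\pm\dots\pm\epsilon^{N-1}w_{\rho(N)}\in K\]
for all small $\epsilon>0$. For small $\epsilon$ this vector avoids any given hyperplane, which gives (A2). The other conditions are clear.

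The angle function of $V_1\boxplus V_2$ is a product of those of $V_1$ and $V_2$, because the orderings induced on the two sets of weights are independent.
\end{ex}

\begin{ex}[Normed stacks]\label{norm}
A \emph{rational quadratic norm} on $\bB$ \cite{HL} is a $\qq$-valued function of morphisms $B\gm\to\bB$, constant in connected families, which is a positive definite quadratic form on the cocharacters of every torus in a stabilizer.

Given a lattice with a rational scalar product, Berline and Vergne \cite{BV} attach to each rational polyhedral cone $\sigma$ an analytic function, whose constant term $\mu(\sigma)$ is rational. They prove the following.
\begin{itemize}
\item $\mu$ is a valuation, $\mu(0)=1$, and $\mu$ vanishes on cones containing a line.
\item $\mu(\sigma)$ depends only on the isometry class of $\sigma$ with the lattice in its span.
\item $\mu$ is multiplicative on orthogonal products.
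\end{itemize}
Put $\nu_b(K)=\mu(K^\vee)$. If the hyperplane in (A2) is $\xi^\perp$, the duals of $K^+$ and $K^-$ have intersection $K^\vee$ and union $K^\vee+\rr\xi$. This gives (A2), and the other conditions are immediate. Sums of norms give products of angle functions.
\end{ex}

\subsection{Systems of Direct Images}

By a \emph{stack over $\bB$} we now mean a stack $X$ with a good moduli space $\pi:X\to M$ and a representable morphism to $\bB$. Base changes along $M'\to M$, and semistable loci of projective morphisms to $X$, are again stacks over $\bB$.

Suppose that a linear map $\pi_*:A_d(X)\to A_d(M)$ is given for every stack over $\bB$ and every $d$. Let $Y\to X$ be projective and $\beta\in A_d(Y)$. We write
\[\int_{Y\sst}\beta\in A_d(M)\]
for the result of restricting $\beta$ to $Y\sst$, applying the map given for $Y\sst$, and pushing forward to $M$.

\begin{defn}
These maps form a \emph{system of direct images} over $\bB$ if the following hold.
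\begin{itemize}
\item[(D1)] If $X$ is Deligne--Mumford, $\pi_*$ is the usual proper pushforward.
\item[(D2)] If $X$ is of toric type and $X^\circ$ is empty, then $\pi_*=0$.
\item[(D3)] Under base change on $M$, the maps $\pi_*$ commute with proper pushforward, smooth pullback, and the refined Gysin maps of regular immersions.
\item[(D4)] If $f:Y\to X$ is projective with relatively ample $L$, and $c_1(L)\cap\beta=0$, then
\[\pi_*f_*\beta=\int_{Y\sst}\beta.\]
\end{itemize}
\end{defn}

Condition (D4) says that a class which does not see $L$ does not see the stability condition defined by $L$ either. For trivial $L$ it says that $\pi_*$ commutes with pushforward along finite morphisms.

For a cone $K$ put $\Theta_K=[\Spec k[K\cap\hat T]/T]$. This is an integral stack of dimension zero, whose good moduli space is a point. Any $b:BT\to\bB$ as above makes it a stack over $\bB$.

\begin{them}\label{main}
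For every stack $\bB$, the formula
\begin{equation}\label{corr}
\nu_b(K)=\pi_*[\Theta_K]\in A_0(\Spec k)=\qq
\end{equation}
defines a bijection from systems of direct images over $\bB$ to angle functions on $\bB$.
\end{them}

The proof takes up the next two sections. We write $\pi_*^\nu$ for the system corresponding to $\nu$. We shall use the following consequence of (D4) twice.

\begin{lem}\label{const}
Let $Q\to X$ be projective, and let $L+tH$ be relatively ample for all rational $t>0$, with semistable locus $Q_t$. Suppose that maps satisfying {\rm(D4)} are given on all stacks $X'$ over $\bB$ with $s(X')\le s(Q)$. If $c_1(H)\cap\gamma=0$, then $\int_{Q_t}\gamma$ is independent of $t$.
\end{lem}
\begin{proof}
Fix $t_0$, and apply Lemma~\ref{vgit}(1) to the identity of $Q$. For $t\ne t_0$ near $t_0$ it shows that $Q_t=(Q_{t_0})\sst(\pm H)$. So the integrals at $t$ and $t_0$ agree, by (D4). Now use Lemma~\ref{vgit}(2).
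\end{proof}

\section{Stacks of Toric Type}

Fix an angle function $\nu$ on $\bB$. In this section $X$ is a stack over $\bB$ of toric type.

\subsection{The Weight of a Point}

Let $[U/G]$ be a chart and $T$ the identity component of $G$. For $u\in U$, let $K(u)\subset\hat T_\rr$ be generated by the weights of the $T$-eigenfunctions not vanishing at $u$. Only finitely many $K(u)$ occur, each on a constructible set. The stabilizer of $u$ is finite if and only if $K(u)$ has full dimension.

Let $x$ be a $k$-point of $X^\circ$, represented by $u$. The normalization of the closure of $x$ in $X$ is
\[\big[\Spec k[K(u)\cap\widehat{T/T_u}]\,/\,\Gamma\big],\]
where $\Gamma\subset G$ is the subgroup preserving the orbit $Tu$. It has a unique closed point. Let $T_x$ be the identity component of the stabilizer of this point. Let $K_x$ be the cone generated by the weights of $T_x$ on the conormal space of its residual gerbe. These data, and the morphism $b_x:BT_x\to X\to\bB$, do not depend on the chart.

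In the chart, $T_x\subset T$ is the subtorus annihilated by the largest linear subspace of $K(u)$, and $K(u)$ is the preimage of $K_x$.

\begin{defn}
The \emph{weight} of $x$ is $\Lambda(x)=\nu_{b_x}(K_x)$.
\end{defn}

The weight depends only on the closure of $x$. So it is unchanged by base change on $M$ and by passage to a closed substack.

\begin{lem}\label{local}
Let $b:BT\to\bB$ be given by the fixed point $u_0$ of a chart. After shrinking $U\git G$, we have $\Lambda(u)=\nu_b(K(u))$ for all $u$ with finite stabilizer.
\end{lem}
\begin{proof}
Only finitely many closed subsets of $U$ are fixed loci of subtori of $T$. Consider the union of those of their irreducible components which miss $u_0$. It is closed and $G$-invariant, so its image in $U\git G$ is closed and misses the image of $u_0$. Remove this image.

Now $U^{T_x}$ is connected, and it contains both $u_0$ and the closed orbit in the closure of $Tu$. By (A4) we may compute $\nu_{b_x}(K_x)$ at $u_0$. By (A3) it equals $\nu_b(K(u))$.
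\end{proof}

Thus $\Lambda$ is constructible. We extend it to all points $w$ of $X^\circ$ by taking its value at a general $k$-point of the closure of $w$. Lemma~\ref{local} remains true.

\subsection{Weighted Direct Images}

Define
\[\tau:Z_d(X^\circ)\longrightarrow Z_d(M),\qquad \tau:R_d(X^\circ)\longrightarrow R_d(M)\]
as follows. Multiply the summand of each point $w$ by $\Lambda(w)$, and then push forward along $X^\circ\to M$.

\begin{prop}\label{chain}
We have $\tau\circ\dv=\dv\circ\,\tau$.
\end{prop}
\begin{proof}
This is an identity of cycles, so it is \'etale local on $M$. Take a chart as in Lemma~\ref{local}. Choose finitely many rational hyperplanes in $\hat T_\rr$ whose union contains the boundary of every $K(u)$.

For a closed chamber $c$ of this arrangement, let $U_c$ be the set of $u$ with $c\subset K(u)$. It is the $T$-semistable locus for a character in the interior of $c$, and its points have finite stabilizers. So $[U_c/T]$ is a Deligne--Mumford stack which is proper over $U\git T$, and hence over $U\git G$. Let $g_c:[U_c/T]\to U\git G$ be the projection, and $e_c:[U_c/T]\to X^\circ$ the natural \'etale map.

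By (A2) and Lemma~\ref{local}, the pullback of $\Lambda$ to $U$ is $\sum_c\nu_b(c)1_{U_c}$. Since $[U/T]\to[U/G]$ is finite \'etale of degree $[G:T]$, we get
\[\tau=\frac1{[G:T]}\sum_c\nu_b(c)\,g_{c*}e_c^*\]
on both $Z_d$ and $R_d$. Every term commutes with $\dv$.
\end{proof}

We may therefore define $\pi_*$ as the composition
\[A_d(X)\longrightarrow A_d(X^\circ)\stackrel{\tau}{\longrightarrow}A_d(M).\]

\begin{prop}\label{toric}
On stacks of toric type these maps satisfy {\rm(D1)--(D4)} and \eqref{corr}.
\end{prop}
\begin{proof}
Conditions (D1), (D2) and \eqref{corr} follow from the definition, (A1) and (A3).

As $\Lambda$ is compatible with base change, $\tau$ commutes with proper pushforward and smooth pullback already on cycles. Let $t$ be a function on $M$, and let $W\subset X^\circ$ be an integral closed substack. If $t|_W\ne0$, Proposition~\ref{chain} shows that $\tau(\dv t|_W)$ is the intersection of $\tau[W]$ with the divisor $t=0$. If $t|_W=0$, both intersections vanish. So $\tau$ commutes with intersection with principal divisors.

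By deformation to the normal cone, a refined Gysin map is built from these three operations \cite[Theorem 17.1]{F}. This proves (D3).

Now let $(Y,L,\beta)$ be as in (D4), with $\beta$ of dimension $d$. Put
\[\mathcal L=\Spec_Y\bigoplus_{n\ge0}L^n,\qquad C=\Spec_X\Big(\oO_X\oplus\bigoplus_{n>0}f_*L^n\Big).\]
We regard $Y$ as the zero section of $\mathcal L$, and $X$ as the vertex of $C$. The contraction $c:\mathcal L\to C$ is projective, restricts to $f$ on $Y$, and is an isomorphism outside the vertex.

The good moduli space $N$ of $C$ contains $M$ as a closed subspace. The semistable locus of $c$ is $\mathcal L\sst=\mathcal L|_{Y\sst}$. Let $g:N'\to N$ be the projective morphism from its good moduli space. Over $N\setminus M$, the three stacks $\mathcal L\sst$, $\mathcal L$ and $C$ coincide.

Let $z$ be a cycle on $Y^\circ$ representing $\beta|_{Y^\circ}$. The image of $\beta$ in $A_d(\mathcal L)$ is the pullback of $-c_1(L)\cap\beta$, so it is zero. Hence
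\[z=\dv r\qquad\text{for some }r\in R_d(\mathcal L^\circ).\]
We carry this identity to $N$ in two ways.

First restrict it to $c^{-1}(C^\circ)$, push it forward to $C^\circ$, and apply Proposition~\ref{chain} for $C$. This gives $z_1=\dv r_1$ on $N$, where $z_1$ is a cycle on $M$ representing $\pi_*f_*\beta$.

Next restrict it to $(\mathcal L\sst)^\circ$, apply Proposition~\ref{chain} for $\mathcal L\sst$, and push forward along $g$. This gives $z_2=\dv r_2$ on $N$, where $z_2$ is a cycle on $M$ representing $\int_{Y\sst}\beta$.

Over $N\setminus M$ the two procedures are the same. So $r_1$ and $r_2$ have the same component at every point of $N\setminus M$, that is, $r_1-r_2\in R_d(M)$. Thus $z_1$ and $z_2$ are rationally equivalent on $M$.
\end{proof}

\section{Reduction to Tori}

\subsection{Removing a Semisimple Subgroup}

\begin{defn}
Let $s>0$. An \emph{$s$-reduction} of $X$ consists of
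\begin{itemize}
\item a projective morphism $P\to X$ with relatively ample $H$, such that $s(P)<s$;
\item linear maps $\sigma:A_d(Y)\to A_d(Y\times_XP)$ for all representable $Y\to X$.
\end{itemize}
We require that $\sigma\alpha$ pushes forward to $\alpha$, and that $c_1(H)\cap\sigma\alpha=0$. We also require that $\sigma$ commutes with projective pushforward, restriction to open substacks, and first Chern classes.
\end{defn}

An $s$-reduction of $X$ pulls back to one of any stack representable over $X$.

\begin{prop}\label{red}
If $X$ has a good moduli space, $s>0$ and $s(X)\le s$, then $X$ has an $s$-reduction.
\end{prop}
\begin{proof}
\emph{The center.} Let $Z\subset X$ be the substack of those $S$-points whose automorphism group contains a closed semisimple subgroup scheme of relative dimension $s$.

In a chart $[U/G]$, let $G'$ be the derived group of the identity component of $G$. Then $\dim G'\le s$, and every semisimple subgroup scheme of $G_S$ lies in $G'_S$. So the subgroup scheme in question can only be $G'_S$. In the chart, $Z$ is therefore $[U^{G'}/G]$ if $\dim G'=s$, and is empty otherwise.

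Hence $i:Z\to X$ is a closed immersion, and $Z$ carries a canonical semisimple group scheme. Let $W$ be its Lie algebra, a vector bundle of rank $s$.

On each connected component of $Z$, the bundle $W$ is pulled back from $B\!\Aut(\mathfrak g)$ for a semisimple Lie algebra $\mathfrak g$. The rational Chow ring of this classifying stack injects into that of a maximal torus \cite{EG}, and $\mathfrak g$ has a zero weight. Therefore
\begin{equation}\label{euler}
c_s(W)=0.
\end{equation}

\emph{The stack $P$.} Let $I$ be the ideal of $Z$, and put
\[P=\Proj_X\Sym(I\oplus i_*W^\vee),\qquad H=\oO(1).\]
In a chart with $\dim G'=s$, the ideal $I$ is generated by the non-trivial $G'$-isotypic components of $\oO(U)$. So the fibers of $I\oplus i_*W^\vee$ along $Z$ contain no trivial representation of $G'$. As $G'$ has no characters, it fixes no point of $P$ over $Z$. Outside $Z$, no stabilizer contains a semisimple group of dimension $s$. Thus $s(P)<s$.

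\emph{The map $\sigma$.} Let $b:\tilde X\to X$ be the blow-up of $Z$, and $j:D\to\tilde X$ the exceptional divisor, so that $\oO_{\tilde X}(1)=\oO(-D)$. Consider the projective bundles
\[p:J=\Proj_D\Sym(\oO_D(1)\oplus W^\vee)\to D,\qquad q:F=\Proj_Z\Sym W^\vee\to Z,\]
of relative dimensions $s$ and $s-1$. The evident quotients of $I\oplus i_*W^\vee$ give proper morphisms
\[\iota:\tilde X\to P,\qquad \rho:J\to P,\qquad \kappa:F\to P.\]
Each pulls $H$ back to $\oO(1)$. Write $h=c_1(H)$ and $h_D=c_1(\oO_D(1))$, and put
\[\phi=h^{s-1}+c_1(W)h^{s-2}+\dots+c_{s-1}(W).\]
By \eqref{euler} we have $h\phi=c_s(W\otimes H)$. This class vanishes on $F$.

On $J$, the bundle $W\otimes H$ has a regular section whose zero locus is a copy of $D$, and on this copy $\rho=\iota j$. The map $p^*\oO_D(1)\to H$ vanishes on the divisor $D\times_ZF\subset J$, where $\rho$ factors through $\kappa$. For a class $\delta$ on $D$ we obtain
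\begin{align}
\rho_*(h\phi\cap p^*\delta)&=\iota_*j_*\delta,\label{one}\\
\rho_*((h-h_D)\phi\cap p^*\delta)&=\kappa_*(\phi\cap q^*b_*\delta).\label{two}
\end{align}
Both formulas remain valid after base change along any $Y\to X$, and we keep the same letters for the base changes.

By \eqref{blow}, every $\alpha\in A_d(Y)$ can be written as $b_*\beta+i_*\zeta$. Define
\begin{equation}\label{sigma}
\sigma\alpha=\iota_*\beta+\rho_*(\phi\cap p^*j^!\beta)+\kappa_*(\phi\cap q^*\zeta).
\end{equation}
To see that this is well defined, it suffices by \eqref{blow} to consider $(\beta,\zeta)=(j_*\delta,-b_*\delta)$. Then $j^!\beta=-h_D\cap\delta$. By \eqref{one}, the first two terms of \eqref{sigma} add up to $\rho_*((h-h_D)\phi\cap p^*\delta)$. By \eqref{two}, this cancels the third term.

Since $\phi$ is monic of degree $s-1$ in $h$, the three terms of \eqref{sigma} push forward to $b_*\beta$, $0$ and $i_*\zeta$. So $\sigma\alpha$ pushes forward to $\alpha$. Capping the three terms with $h$ gives $-\iota_*j_*j^!\beta$, $\iota_*j_*j^!\beta$ and $0$. So $h\cap\sigma\alpha=0$.

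Finally, every operation in \eqref{sigma} commutes with projective pushforward, restriction to open substacks and first Chern classes.
\end{proof}

\subsection{Existence}

\begin{prop}\label{exist}
The maps of Proposition~\ref{toric} extend to a system of direct images over $\bB$.
\end{prop}
\begin{proof}
Let $s>0$, and suppose that maps satisfying (D3) and (D4) have been defined whenever $s(X)<s$. Let $s(X)\le s$. For an $s$-reduction $(P,H,\sigma)$ of $X$, put
\[\pi^P_*\alpha=\int_{P\sst}\sigma\alpha.\]
If $s(X)<s$, then $\pi^P_*=\pi_*$ by (D4).

Let $(Y,L,\beta)$ be as in (D4). Write $\varpi:Y\sst\to M'$ for the good moduli space, and $g:M'\to M$ for the projection. We claim that
\begin{equation}\label{key}
\pi^P_*f_*\beta=g_*\varpi^P_*(\beta|_{Y\sst}),
\end{equation}
where $\varpi_*^P$ is formed with the pulled back reduction.

Put $Q=Y\times_XP$ and $\gamma=\sigma\beta$. Then $s(Q)<s$. The class $\gamma$ is killed by $c_1(H)$, and also by $c_1(L)$, because $c_1(L)\cap\gamma=\sigma(c_1(L)\cap\beta)$. Let $Q_t=Q\sst(L+tH)$. By Lemma~\ref{const}, $\int_{Q_t}\gamma$ does not depend on $t$. We evaluate it at both ends, using Lemma~\ref{vgit}(1).
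\begin{itemize}
\item For small $t$, the locus $Q_t$ is the semistable locus of $Y\sst\times_XP\to Y\sst$. So the integral is the right side of \eqref{key}, by definition.
\item For large $t$, it is the semistable locus of $Y\times_XP\sst\to P\sst$. By (D4) for $P\sst$, the integral is $\int_{P\sst}\sigma f_*\beta$, the left side of \eqref{key}.
\end{itemize}
This proves the claim.

Now let $(P',H',\sigma')$ be a second $s$-reduction, and apply \eqref{key} to $(Y,L,\beta)=(P',H',\sigma'\alpha)$. As $s(P')<s$, we have $\varpi_*^P=\varpi_*$, and so $\pi^P_*\alpha=\pi^{P'}_*\alpha$. We define $\pi_*$ to be this common value. Then \eqref{key} is (D4).

For (D3), pull back one reduction of $X$ to all base changes of $M$. Let $\theta$ be any of the three operations. Then $\theta\sigma\alpha$ is killed by $c_1(H)$ and pushes forward to $\theta\alpha$. By (D4), and by (D3) for $P\sst$,
\[\pi_*\theta\alpha=\int_{P\sst}\theta\sigma\alpha=\theta\int_{P\sst}\sigma\alpha=\theta\pi_*\alpha.\qedhere\]
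\end{proof}

\subsection{Uniqueness}

\begin{proof}[Proof of Theorem~\ref{main}]
Given a system of direct images, define $\nu$ by \eqref{corr}. We first show that $\nu$ is an angle function. We use the following consequence of (D3): if $M$ is a smooth connected curve and $\alpha\in A_1(X)$, then the restrictions of $\alpha$ to the fibers of $\pi$ all have the same direct image in $\qq$.

This gives (A4), since any two points of a connected scheme are joined by a chain of images of smooth curves. Condition (A1) is (D1) for a point. Condition (A3) holds because $\Theta_K\cong\Theta_{K'}$ over $BT$.

For (A2), let the hyperplane be $\xi^\perp$ for a cocharacter $\xi$. Consider the $k[t]$-algebra spanned by the monomials $t^a\chi$ with
\[\chi\in K\cap\hat T,\qquad a\ge\max(0,\langle\xi,\chi\rangle).\]
The quotient of its spectrum by $T$ is flat over its good moduli space $\aaa^1$. The fiber at $1$ is $\Theta_K$. The fiber at $0$ is the reduced union of $\Theta_{K^+}$ and $\Theta_{K^-}$. As $\pi_*$ commutes with closed immersions, (A2) follows.

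By Proposition~\ref{exist}, every angle function arises in this way. It remains to show that two systems with the same angle function agree. By (D4) we have $\pi_*\alpha=\int_{P\sst}\sigma\alpha$ for any reduction. So by induction on $s(X)$ we may assume that $X$ is of toric type.

By (D2) and \eqref{exc}, both maps factor through $A_*(X^\circ)$. Passing to a closed substack, we may assume that $X$ is integral of dimension $d$, that $X^\circ\ne\emptyset$, and that the class is $[X]$. Then $\dim M\le d$. So $A_d(M)$ is zero, or is detected by the Gysin map to a smooth point of $M$. By (D3) we are reduced to classes of dimension zero when $M$ is a point.

Thus we may assume that $X$ is the closure of a $k$-point $x$ with finite stabilizer. By the description of this closure in Section~3, there is a finite surjection $\Theta_{K_x}\to X$. So we may take $X=\Theta_{K_x}$, with some representable morphism to $\bB$.

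A cocharacter which is positive on $K_x\setminus0$ defines an affine morphism $\aaa^1\times\Theta_{K_x}\to\Theta_{K_x}$. It is the identity at $1$, and the projection to the closed point $BT_x$ at $0$. It therefore deforms the morphism to $\bB$ into one which factors through $BT_x$. For that morphism the two systems agree, by \eqref{corr}.
\end{proof}

\begin{rmk}\label{linear}
The construction shows that $\pi^\nu_*$ depends linearly on $\nu$. That is, every linear relation among angle functions gives the same relation among direct images.
\end{rmk}

\section{Obstruction Theories and Fundamental Classes}

\subsection{Virtual Fundamental Classes}

A \emph{perfect obstruction theory} on a stack $X$ is a morphism $E\to L_X$, where $E$ is of perfect amplitude contained in $[-1,1]$, which is bijective on $h^1$ and $h^0$ and surjective on $h^{-1}$. We assume that $E$ has constant rank $n$.

We recall the class it defines on $X$. By \cite{AP}, the intrinsic normal cone $\mathfrak C_X$ is the special fiber of a deformation space whose other fibers are $\Spec k$. The obstruction theory embeds $\mathfrak C_X$ as a closed substack of the higher vector bundle stack $\mathfrak E$ associated to $E$. Specialization, pushforward and homotopy invariance \cite{Kh} give maps
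\[A_0(\Spec k)\longrightarrow A_0(\mathfrak C_X)\longrightarrow A_0(\mathfrak E)\cong A_n(X).\]
The image of $1$ is denoted $[X,E]$. It is compatible with restriction to open substacks. For Deligne--Mumford stacks it is the class of \cite{BF}, as extended in \cite{Kr}.

\begin{them}\label{vfc}
Let $X$ be a stack with a good moduli space $\pi:X\to M$ and an angle function $\nu$. Every perfect obstruction theory $E$ of rank $n$ on $X$ determines a virtual fundamental class
\[[M,E]_\nu=\pi^\nu_*[X,E]\in A_n(M).\]
On any open subspace of $M$ over which $X$ is Deligne--Mumford, it is the direct image of the class of Behrend and Fantechi.

More generally, a polynomial $\gamma$ of degree $i$ in Chern classes on $X$ determines a class $\pi^\nu_*(\gamma\cap[X,E])\in A_{n-i}(M)$. If $M$ is proper and $i=n$, its degree is a rational number $\langle\gamma\rangle_\nu$.
\end{them}
\begin{proof}
Apply Theorem~\ref{main} with $\bB=X$. The comparison follows from (D3) and (D1).
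\end{proof}

\subsection{Basic Properties}

\begin{prop}[No obstructions]
Let $X$ be smooth and irreducible, with a closed point whose stabilizer is finite. Let $e$ be the order of the generic stabilizer. Then $[M,L_X]_\nu=\frac1e[M]$.
\end{prop}
\begin{proof}
The stack $X$ is Deligne--Mumford over a dense open subspace of $M$, and $n=\dim M$. So the equality can be checked on that subspace.
\end{proof}

\begin{prop}[Zero loci]
Let $Y$ be a smooth stack with good moduli space $\varpi:Y\to N$ and angle function $\nu$. Let $X\subset Y$ be the zero locus of a section of a vector bundle $V$ of rank $r$, with the induced obstruction theory. Then the image of $[M,E]_\nu$ in $A_*(N)$ is $\varpi^\nu_*(c_r(V)\cap[Y])$.
\end{prop}
\begin{proof}
The image of $[X,E]$ in $A_*(Y)$ is $c_r(V)\cap[Y]$, and direct images commute with closed immersions.
\end{proof}

\begin{prop}[Products]
Let $\nu$ be a product of angle functions $\nu^1$ on $X_1$ and $\nu^2$ on $X_2$. Then
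\[\pi^\nu_*(\alpha_1\times\alpha_2)=\pi^{\nu^1}_*\alpha_1\times\pi^{\nu^2}_*\alpha_2\]
for all $\alpha_1,\alpha_2$. In particular,
\[[M_1\times M_2,E_1\boxplus E_2]_\nu=[M_1,E_1]_{\nu^1}\times[M_2,E_2]_{\nu^2}.\]
\end{prop}
\begin{proof}
Let $(P,H,\sigma)$ be a reduction of $X_1$. The class $\sigma\alpha_1\times\alpha_2$ is killed by $c_1(H)$, and $(P\times X_2)\sst=P\sst\times X_2$. By (D4) we may therefore replace $X_1$ by $P\sst$. The same applies to $X_2$, so by induction we may assume that both are of toric type.

Then $K_{(x_1,x_2)}=K_{x_1}\times K_{x_2}$, so $\Lambda(x_1,x_2)=\Lambda(x_1)\Lambda(x_2)$, and the first formula holds for cycles. The second follows as in \cite{BF}, because $\mathfrak C_{X_1\times X_2}=\mathfrak C_{X_1}\times\mathfrak C_{X_2}$.
\end{proof}

We next show that adding a framing, or changing the stability condition, amounts to changing the angle function.

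Let $V$ be a vector bundle on $\bB$, let $p:F\to\bB$ be the bundle of flags of a fixed type in $V$, and let $L$ be $p$-ample. We allow the trivial type, for which $F=\bB$ and $L$ is arbitrary. Let $e$ be the Euler characteristic of the fibers. Given $b:BT\to\bB$, a basis of eigenvectors of $b^*V$ determines $e$ coordinate flags $y$. Let $\chi_y$ be the weight of $T$ on $L_y^\vee$, and put
\[\nu'_b(K)=\frac1e\sum_{y:\ \chi_y\in K}\nu_b(K+\rr\chi_y).\]

\begin{prop}[Framings]\label{frame}
The function $\nu'$ is an angle function. For every stack $X$ over $\bB$ and every $\alpha\in A_*(X)$,
\[\pi^{\nu'}_*\alpha=\frac1e\int_{F_X\sst}c_{\rm top}(T_p)\cap p^*\alpha,\]
where $F_X=F\times_\bB X$ and the integral is formed with $\nu$.
\end{prop}
\begin{proof}
We check that the right side is a system of direct images. If $X$ is Deligne--Mumford, then $F_X\sst=F_X$, and (D1) follows. Condition (D3) is clear.

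For (D4), let $Y\to X$ be projective with relatively ample $H$, and let $c_1(H)\cap\beta=0$. Apply Lemma~\ref{const} to $F_Y$ and the class $c_{\rm top}(T_p)\cap p^*\beta$. By Lemma~\ref{vgit}(1) and (D4) for $\nu$, small and large values of $t$ give the two sides of the required identity.

For (D2), let $X$ be of toric type with $X^\circ=\emptyset$. It suffices to show that $c_{\rm top}(T_p)$ kills $A_*(F_X^\circ)$. This group is generated by the classes of normal varieties $S$ finite over $F_X^\circ$. After a finite extension of $k(S)$, the generic point of $S\to X$ has a non-trivial one-parameter group of automorphisms. This group extends over all of $S$: in a chart it is a cocharacter of $T$, and its fixed locus is closed. Its derivative is a section of $T_p|_S$. The section vanishes nowhere, since the stabilizers of $F_X^\circ$ are finite. This proves (D2).

By Theorem~\ref{main}, it remains to evaluate the system on $[\Theta_K]$. Equivariantly, the top Chern class of a flag variety is the sum of the classes of the coordinate flags $y$. The semistable locus of $\Theta_K\times y$ is $\Theta_{K+\rr\chi_y}$ if $\chi_y\in K$, and is empty otherwise. So the value is $\nu'_b(K)$.
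\end{proof}

When $F_X\sst$ is Deligne--Mumford, this computes $[M,E]_{\nu'}$ from the ordinary virtual class of the framed moduli space. It also shows that the result depends on the framing only through the weights $\chi_y$.

\section{Examples}

\subsection{A Simple Wall}

Suppose that every non-trivial torus in a stabilizer of $X$ has dimension one, and acts non-trivially on a line bundle $L$. Then $X\sst(L)$ and $X\sst(-L)$ are Deligne--Mumford. Let $\nu$ give every half-line the angle $\frac12$. By Proposition~\ref{frame} and Remark~\ref{linear}, the class $[M,E]_\nu$ is the average of the direct images of their two virtual classes.

\subsection{A Non-Abelian Stabilizer}

Let $SL_2$ act on the space of $2\times2$ matrices by left multiplication, and let $X$ be the quotient stack. The determinant $\pi:X\to\aaa^1$ is a good moduli space, and an isomorphism over $\aaa^1\setminus0$. So $\pi_*[X]=[\aaa^1]$, and by (D3) the fiber over $0$ has degree one.

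Yet all points of this fiber have infinite stabilizers. Thus beyond toric type the direct image does not factor through $A_*(X^\circ)$, and the weights of Section~3 alone do not suffice.

\subsection{Sheaves on a Surface}

Fix a polarized smooth projective surface. Let $X$ be the stack of Gieseker semistable sheaves $\mathcal F$ of given positive rank and Chern classes, with an isomorphism of $\det\mathcal F$ to a fixed line bundle. It has a projective good moduli space $M$. It also has a perfect obstruction theory, dual to the trace-free complex $R{\rm Hom}(\mathcal F,\mathcal F)_0[1]$; see \cite{Mo,STV}.

A morphism $B\gm\to X$ gives a grading $\mathcal F=\bigoplus\mathcal F_w$, and $\sum w^2\operatorname{rk}\mathcal F_w$ is a rational quadratic norm. By Example~\ref{norm} and Theorem~\ref{vfc} we get a virtual class on $M$ and Donaldson-type invariants, whether or not there are strictly semistable sheaves.

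\subsection{The Need for an Angle Function}

Put $\Theta^2=[\aaa^2/\gm^2]$, and consider the stacks
\[X_1=[\{x_1y_1=x_2y_2=t\}/\gm^2],\qquad X_2=[\{xy=tz\}/\gm^2].\]
The weights of $x_1,y_1,x_2,y_2$ are $(1,0),(-1,0),(0,1),(0,-1)$. Those of $x,y,z$ are $(1,0),(0,1),(1,1)$. The function $t$ is invariant.

Both stacks are flat families of local complete intersections of dimension zero over their good moduli space $\Spec k[t]$. In $X_1$, a point degenerates to a reduced union of four copies of $\Theta^2$. In $X_2$, the stack $\Theta^2$ degenerates to a reduced union of two copies of itself.

\begin{prop}\label{nogo}
Consider local complete intersection stacks of dimension zero with proper good moduli space. There is no way to assign a number to each isomorphism class of such stacks so that
\begin{enumerate}
\item a point gets the number $1$;
\item the number is constant in flat families with good moduli space $\aaa^1$;
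\item the number of a reduced stack with smooth components is the sum of the numbers of its components.
\end{enumerate}
\end{prop}
\begin{proof}
Let $a$ be the number of $\Theta^2$. Then $X_1$ gives $1=4a$, and $X_2$ gives $a=2a$.
\end{proof}

\begin{prop}\label{nodeg}
There is a stack $X$, whose good moduli space $M$ is a projective curve, with the following property. The map $\pi$ is an isomorphism over a neighborhood of some point $m\in M$, but the point over $m$ has class zero in $A_0(X)$. So no homomorphism $A_0(X)\to A_0(M)$ sends the class of this point to $[m]$.
\end{prop}
\begin{proof}
Both families are trivial over $t\neq0$. Extend them trivially to $\pp^1$. For each of the six components of the two special fibers, take a copy of $\pp^1\times\Theta^2$. Glue its fiber over $0$ to that component, and its fiber over $\infty$ to the fiber of $X_2$ over $1$.

Near each gluing point the result $X$ has the form $[\Spec A/\gm^2]$, where $A$ is a fiber product of graded rings. So $X$ is a stack, and its good moduli space is the union of eight projective lines, glued correspondingly.

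The seven copies of $\Theta^2$ along which we glued all have the same class $\theta\in A_0(X)$. The family $X_2$ gives $\theta=2\theta$, so $\theta=0$. The family $X_1$ then shows that a general point of $X_1$ has class $4\theta=0$.
\end{proof}

\section{The Relative Case}

Let $S$ be a smooth connected variety. Let $X\to M\to S$ be morphisms, the first a good moduli space. Let $E\to L_{X/S}$ be a relative perfect obstruction theory of rank $n$. With $S$ in place of $\Spec k$, the construction of Section~5 gives a class $[X,E]\in A_{n+\dim S}(X)$. Let $\nu$ be an angle function on $X$, and give each fiber $X_s$ the restrictions of $E$ and $\nu$.

\begin{prop}[Deformation invariance]
Let $v$ be the inclusion of a point $s\in S(k)$, and let $\gamma$ be a polynomial in Chern classes on $X$. Then
\[v^!\,\pi^\nu_*(\gamma\cap[X,E])=\pi^\nu_{s*}(\gamma\cap[X_s,E_s]).\]
If $M$ is proper over $S$ and $\gamma$ has degree $n$, then the number $\langle\gamma\rangle_\nu$ of $X_s$ is independent of $s$.
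\end{prop}
\begin{proof}
The deformation space of $X_s$ is a closed substack of the fiber over $s$ of the deformation space of $X/S$, and the two agree away from the normal cones. Specialization commutes with Gysin maps and with closed immersions. Hence $v^![X,E]=[X_s,E_s]$, and the formula follows from (D3).

If $M$ is proper over $S$ and $\gamma$ has degree $n$, then $\pi^\nu_*(\gamma\cap[X,E])$ pushes forward to a multiple of $[S]$. By the formula, the multiplier is the number $\langle\gamma\rangle_\nu$ of every fiber.
\end{proof}

\end{document}
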